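\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\avg}{\operatorname{avg}}
\allowdisplaybreaks

\begin{document}

\title{On the Capacity of $X$-Secure $T$-Private Information Retrieval with Graph Based Replicated Storage and Finitely Many Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic capacity $C_\infty$ of $X$-secure $T$-private information retrieval with graph based replicated storage was bounded by Jia and Jafar and later determined by Jia and Jia. We study the capacity $C_K$ when the message sets have sizes proportional to $K$. For every storage pattern and all $X,T$ with $C_\infty>0$, we show that $C_K-C_\infty$ is either $\Theta(K^{-s})$ for a positive integer $s$, or $e^{-\Theta(K)}$. A finite sequence of linear programs decides which case holds and gives $s$. Every positive integer occurs as $s$. For $T=1$ we also find the leading constant when no server is redundant, and the exact capacity for every $K$ for a class of acyclic storage patterns that includes full replication. Finally, we settle the question of Jia, Sun and Jafar on the tightness of their converse for fully replicated storage. With $N>X+T$ servers and $K\geq2$ messages, it is tight if and only if $X=0$ or $T=1$.
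\end{abstract}

\section{Introduction}
In private information retrieval (PIR) a user downloads one message from $N$ servers while hiding its index \cite{Chor}. The capacity is the supremum of the ratio of message size to total download. With full replication it is known for any number of messages \cite{SJ}, also when $T$ servers collude \cite{SJT}. In $X$-secure $T$-private information retrieval (XSTPIR), any $X$ servers must in addition learn nothing about the data. Jia, Sun and Jafar \cite{JSJ} found the asymptotic capacity of XSTPIR. For a finite number of messages they gave a converse, proved it tight for $N\leq X+T$ and for $(N,X,T)=(3,1,1)$, and suggested that it might always be tight.

Raviv, Tamo and Yaakobi \cite{RTY} introduced graph based storage, where each message is kept at a prescribed subset of the servers. Jia and Jafar \cite{JJ} combined the two models into GXSTPIR. They bounded its asymptotic capacity $C_\infty$ by a linear program and conjectured that the bound is tight. H.~Jia and Z.~Jia \cite{JJ2} proved this conjecture. Results for finitely many messages are mostly confined to $X=0$ and small replication factors \cite{SGT,Kong,Ge}. For a general pattern, the arguments of \cite{JJ,JJ2} give $0\leq C_K-C_\infty=O(1/K)$. Both papers motivate the study of $C_\infty$ by the fast convergence seen in other PIR problems.

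Our first result determines the speed of convergence for every storage pattern and all $X,T$. The gap is of order $K^{-s}$ for an explicit integer $s$, or it is exponentially small. Polynomial gaps of every order occur, already with $X=0$, $T=1$ and at most three copies of each message. Our second result gives the leading constant for $T=1$ when no server is redundant. Our third result is an exact capacity formula for $T=1$ and acyclic storage. It covers XSTPIR with $T=1$ for all $N>X+1$ and all $K$. Our last result is that the converse of \cite{JSJ} is not tight when $X\geq1$, $T\geq2$, $K\geq2$ and $N>X+T$.

Several tools come from earlier work. The converses start from the entropy recursion of \cite{SJ,SJT,JSJ}, which was applied to unequal downloads in \cite{BU}. The storage is the replicated secret sharing of \cite{ISN}, whose use for low download cost was developed in \cite{FIKW}. Hiding a query behind a random invertible matrix is from \cite{SJT}, and the gain from an all-zero query is used in \cite{JSJ}. The cancellation in Section \ref{sec:exact} is a form of the dual Reed--Solomon structure of \cite{JJ}. Comparing the answers to two demands that share a query is a familiar device in PIR converses, see for example \cite{SJM}.

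\emph{Notation:} $[N]=\{1,\dots,N\}$ and $x^+=\max(x,0)$. For $\D\in\mathbb{R}_+^N$ we write $D(B)=\sum_{n\in B}D_n$ and $|\D|=D([N])$. The submatrix of $G$ on the column set $Y$ is $G|_Y$. Implied constants may depend on all parameters other than the one tending to a limit.

\section{Problem Statement}
We use the model of \cite{JJ}. There are $M$ message sets. Set $m$ contains $K_m$ messages $W_{m,k}$ and is stored at the servers $\cR_m\subset[N]$, where $|\cR_m|=\rho_m$. Every server belongs to some $\cR_m$. The messages are independent and uniform on $\F^L$, where the scheme chooses the finite field $\F$ and the length $L$. Entropies are in $|\F|$-ary units.

Each message in set $m$ is encoded into one share for each server in $\cR_m$, and is a function of its shares. The share tuples of different messages are independent. The size of a share is not restricted. Let $S_n$ be everything stored at Server $n$. To retrieve $W_\theta$, $\theta=(\mu,\kappa)$, the user sends queries $Q_n^{[\theta]}$ that are jointly independent of the storage. Server $n$ returns an answer $A_n^{[\theta]}$, which is a function of $Q_n^{[\theta]}$ and $S_n$. We require
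\begin{align*}
&\text{[$X$-Security]}&&S_{\mathcal X}\text{ is independent of the messages},&&|\mathcal X|\leq X,\\
&\text{[$T$-Privacy]}&&\text{the law of }Q_{\cT}^{[\theta]}\text{ does not depend on }\theta,&&|\cT|\leq T,\\
&\text{[Correctness]}&&H\big(W_\theta\mid A_{[N]}^{[\theta]},Q_{[N]}^{[\theta]}\big)=0.
\end{align*}
Here $X\geq0$ and $T\geq1$. The normalized download $D_n=H(A_n^{[\theta]})/L$ does not depend on $\theta$, and the rate is $1/|\D|$. Fix $\chi_m>0$ and let $K_m=\lceil\chi_mK\rceil$. The capacity $C_K$ is the supremum of the rates, and $C_\infty=\lim_KC_K$. We assume throughout that $\rho_m>X+T$ for all $m$, since otherwise $C_\infty=0$ \cite{JJ}.

The following consequence of the model is used in all the converses. Consider an entropy, conditioned on all queries, that involves only stored data and the answers of at most $T$ servers. Because the queries are independent of the storage, the queries to the other servers can be dropped from the conditioning. By privacy, such an entropy therefore does not depend on $\theta$.

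\section{Results}
\begin{definition}
A \emph{cell} of message set $m$ is a subset of $\cR_m$ of size $\rho_m-X$. Let $\cP$ be the family of all cells. For $P\in\cP$, let $\Theta_P$ be the set of indices $(m,k)$ such that $P$ is a cell of $m$. Put $K_P=|\Theta_P|$, and let $\chi_P$ be the sum of $\chi_m$ over these $m$. If $D_{(1)}\geq D_{(2)}\geq\cdots$ are the entries of $\D$ on $P$, define
\[
\gamma_P(\D)=D_{(T+1)},\qquad b_P(\D)=\sum_{i>T}D_{(i)},\qquad \sigma_P(\D)=\sum_{i\leq T}\big(D_{(i)}-D_{(T+1)}\big).
\]
\end{definition}
For $\mathcal F\subset\cP$ let $v(\mathcal F)=\min\{|\D|:\D\geq0,\ b_P(\D)\geq1\ \forall P\in\mathcal F\}$, and put $D^*=v(\cP)$. In this notation, the result of \cite{JJ,JJ2} is $C_\infty=1/D^*$. We call $\sigma_P$ the \emph{spare download} of $P$.

\begin{definition}
Let $\cP_0=\cP$, and for $j\geq0$ let
\begin{align*}
\Omega_j&=\{\D\geq0:\ |\D|\leq D^*,\ b_P(\D)\geq1\ \ \forall P\in\cP_j\},\\
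\cP_{j+1}&=\{P\in\cP_j:\ b_P=1\text{ and }\sigma_P=0\text{ everywhere on }\Omega_j\}.
\end{align*}
The \emph{exponent} $s$ is the least $j$ with $v(\cP_j)<D^*$. If there is no such $j$, then $s=\infty$.
\end{definition}
The families $\cP_j$ stabilize after at most $|\cP|$ steps. Membership in $\cP_{j+1}$ is decided by maximizing the concave piecewise linear function $b_P+\sigma_P/(T+1)$ over $\Omega_j$, which is a linear program. Our main result is the following.

\begin{theorem}\label{thm:order}
For every storage pattern and all $X,T$, as $K\to\infty$,
\[
C_K-C_\infty=\begin{cases}\Theta(K^{-s}),&s<\infty,\\ e^{-\Theta(K)},&s=\infty.\end{cases}
\]
If $s=\infty$, then moreover $C_K-C_\infty=O\big((T/(T+1))^{\min_mK_m}\big)$.
\end{theorem}
The proof is in Section \ref{sec:order}. Both directions go through the perturbed program
\begin{equation}\label{eq:LP}
\Lambda(\epsilon)=\min\Big\{|\D|:\ \D\geq0,\ \ b_P(\D)+\frac{\epsilon}{\chi_P}\sigma_P(\D)\geq1\ \ \forall P\in\cP\Big\}.
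\end{equation}
For $s<\infty$, Lemma \ref{lem:LP} in the appendix shows that $\Lambda(\epsilon)=D^*-c\,\epsilon^s+O(\epsilon^{s+1})$ with $c>0$. The next theorem gives a condition under which $c$ is the true constant.

\begin{theorem}\label{thm:const}
Let $T=1$ and $s<\infty$. Suppose that for some $\beta>0$ and all small $\epsilon>0$, the program \eqref{eq:LP} has a minimizer with all entries at least $\beta$. Then
\[
1/C_K=D^*-c\,K^{-s}+O(K^{-s-1}\log K).
\]
\end{theorem}
The proof is in Section \ref{sec:const}. The minimizers of \eqref{eq:LP} accumulate in $\Omega_0$ as $\epsilon\to0$. Hence the hypothesis holds whenever no server is redundant, meaning that every point of $\Omega_0$ has positive entries.

We now turn to exact results. Call a storage pattern \emph{acyclic} if the bipartite graph that joins each $m\in[M]$ to the servers in $\cR_m$ is a forest.

\begin{theorem}\label{thm:exact}
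Let $T=1$, and consider an acyclic pattern with $\rho_m=\rho$ and $K_m=K$ for all $m$. If $X=0$, assume also that some of the sets $\cR_m$ partition $[N]$. Then, with $\nu=\rho-X$, for every $K\geq1$,
\[
C_K=\frac{\nu}{N}\Big(1+\frac1\nu+\dots+\frac1{\nu^{K-1}}\Big)^{-1}.
\]
\end{theorem}
The proof is in Section \ref{sec:exact}. Known special cases are classical PIR \cite{SJ}, XSTPIR with $(N,X,T)=(3,1,1)$ \cite{JSJ}, and multi-paths with an even number of servers \cite{Kong}.

For full replication, that is $M=1$, $\cR_1=[N]$ and $K_1=K$, Theorem 1 of \cite{JSJ} states that
\begin{equation}\label{eq:JSJ}
C_K\leq\frac{\nu}{N}\Big(1+\frac T\nu+\dots+\Big(\frac T\nu\Big)^{K-1}\Big)^{-1},\qquad\nu=N-X.
\end{equation}

\begin{theorem}\label{thm:tight}
Let $N>X+T$ and $K\geq2$. Equality holds in \eqref{eq:JSJ} if and only if $X=0$ or $T=1$.
\end{theorem}
The proof is in Section \ref{sec:tight}. It does not assume linearity. It also applies to the model of \cite{JSJ}, where the messages may be secured jointly.

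\subsection{Examples}\label{sec:ex}
\begin{enumerate}
\item\label{ex:four} Let $X=0$, $T=1$, $\cR_1=\{1,2\}$, $\cR_2=\{1,3,4\}$ and $K_1=K_2=K$. The constraints of \eqref{eq:LP} imply
\[
(2-\epsilon)(D_3+D_4)+2\epsilon D_1\geq2,\quad(1-\epsilon)D_1+\epsilon D_2\geq1,\quad\epsilon D_1+(1-\epsilon)D_2\geq1.
\]
For small $\epsilon$, these show that $D_1=D_2=1$, $D_3=D_4=(1-\epsilon)/(2-\epsilon)$ is optimal. Thus $\Lambda(\epsilon)=3-\epsilon/(2-\epsilon)$, and Theorem \ref{thm:const} gives
\[
C_K=\frac13+\frac1{18K}+O\Big(\frac{\log K}{K^2}\Big).
\]

\item Suppose that some sets $\cR_m$ of the minimum size $\rho$ cover every server equally often, as in the symmetric patterns of \cite{JJ}. Their constraints alone give $|\D|\geq N/(\rho-X-T)=D^*$. Equality forces every entry to be $1/(\rho-X-T)$. Their cells therefore belong to every $\cP_j$, and $s=\infty$.

\item Every integer $s\geq1$ occurs with $X=0$, $T=1$ and $4s+3$ servers. Take the storage sets
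\[
\{z_1,z_2,z_3\},\quad\{x_0,x_0'\},\quad\{x_j,y_j,x_j'\},\quad\{x_j',y_j',x_j\}\qquad(1\leq j<s),
\]
together with $E_j=\{y_j,z_1,x_{j-1}\}$ for $1\leq j<s$ and $E_s=\{x_s,y_s,x_{s-1}\}$. Denote the download of a server by its name. Even without $E_1,\dots,E_{s-1}$, the constraints give
\[
z_1+z_2+z_3\geq\tfrac32,\quad x_0,x_0'\geq1,\quad x_j+y_j\geq1\ \ (1\leq j\leq s),\quad x_j'+y_j'\geq1\ \ (1\leq j<s).
\]
The point with $x_0=x_0'=1$ and all other entries $1/2$ satisfies every constraint, so $D^*=2s+5/2$. As long as $E_s$ is present, $|\D|\leq D^*$ makes all the displayed bounds tight. It then forces $z_i=1/2$, and $x_j=x_j'\geq1/2$ for $1\leq j<s$. So the sets other than the $E_j$ are tight and have no spare download.

For $1\leq j<s$, the constraint of $E_j$ forces $x_j=1/2$, and without it $x_j$ ranges over $[1/2,1]$. The set $E_j$ survives a step exactly when $x_{j-1}=1/2$ is forced. Since $x_0=1$, induction gives $\cP_j=\cP\setminus\{E_1,\dots,E_j\}$ for $j\leq s$. The value first drops when $E_s$ is removed, so the exponent is $s$.
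\end{enumerate}

\subsection{The Role of Spare Download}
In Example \ref{ex:four}, the first message set forces Server 1 to send a full message length. The second set needs only half of that length for masking. The other half can carry a fraction of about $1/(2K)$ of every message in the second set, which leaves less for Servers 3 and 4 to send. In general, spare download $\sigma$ relaxes a constraint by order $\sigma/K$. The relaxation may fail to lower the total download and yet create spare download of order $1/K$ in another cell. That cell is then relaxed by order $1/K^2$, and so on. The families $\cP_j$ record this process.

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}
\subsection{Proof of Converse for Theorem \ref{thm:order}}
Fix a scheme and a cell $P$, and let $Z=S_{[N]\setminus P}$. Rename the messages indexed by $\Theta_P$ as $W_1,\dots,W_{K_P}$. Each has exactly $X$ shares outside $P$. By security and the independence of the share tuples, these messages are jointly independent of $Z$. For $B\subset P$ and $0\leq j\leq K_P$, define
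\[
h_j(B)=H(A_B\mid Q_{[N]},Z,W_{j+1},\dots,W_{K_P})/L.
\]
For $|B|\leq T$ this does not depend on the demand. Let $\bar h_j$ be its maximum over the $T$-subsets of $P$. When $W_j$ is demanded, it is a function of $(A_P,Q_{[N]},Z)$. For this demand we therefore have
\begin{equation}\label{eq:rec}
h_j(P)=1+h_{j-1}(P)\geq1+\bar h_{j-1}.
\end{equation}

Write $b,\gamma,\sigma$ for $b_P(\D),\gamma_P(\D),\sigma_P(\D)$, and suppose that $b<1$. Splitting off the $T$ servers with the largest downloads gives $h_j(P)\leq\bar h_j+b$. Splitting off the $T+1$ largest and applying Han's inequality \cite{CT} to them gives $h_j(P)\leq\frac{T+1}{T}\bar h_j+b-\gamma$. With $r=T/(T+1)$, \eqref{eq:rec} yields
\[
\bar h_j\geq\bar h_{j-1}+1-b,\qquad\bar h_j\geq r(\bar h_{j-1}+\gamma).
\]
Fix $0\leq J<K_P$. The second inequality gives $\bar h_J\geq T\gamma(1-r^J)\geq T\gamma-Tr^J$, since $\gamma\leq b<1$. Using the first for the remaining steps,
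\[
T\gamma+\sigma\geq\bar h_{K_P}\geq T\gamma-Tr^J+(K_P-J)(1-b).
\]
Hence $b+\sigma/(K_P-J)\geq1-Tr^J$. This also holds trivially if $b\geq1$. Since $b_P$ and $\sigma_P$ are positively homogeneous, we conclude that
\begin{equation}\label{eq:conv}
1/C_K\geq(1-Tr^J)\Lambda(\epsilon)\qquad\text{whenever }K_P-J\geq\chi_P/\epsilon\text{ for all }P\in\cP.
\end{equation}

If $s<\infty$, take $J=O(\log K)$ with $Tr^J\leq K^{-s-1}$, and $1/\epsilon=K-J/\min_m\chi_m$. Then Lemma \ref{lem:LP} gives
\begin{equation}\label{eq:conv2}
1/C_K\geq D^*-cK^{-s}-O(K^{-s-1}\log K).
\end{equation}
If $s=\infty$, Lemma \ref{lem:LP} gives a fixed $\epsilon>0$ with $\Lambda(\epsilon)=D^*$. Take $J=\min_mK_m-O(1)$ in \eqref{eq:conv}. This proves both upper bounds on $C_K-C_\infty$.\hfill$\square$

\subsection{Proof of Achievability for Theorem \ref{thm:order}}
All our schemes use the same storage. A message $W_\theta$ in set $m$ is written as
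\begin{equation}\label{eq:share}
W_\theta=\sum_{P\text{ a cell of }m}W_{\theta,P},
\end{equation}
where the summands are uniform subject to this equation and are drawn independently for different messages. Every server in $P$ stores $W_{\theta,P}$. Any $X$ servers are disjoint from some cell of $m$, so the storage is $X$-secure.

Server $n$ will send $d_n$ symbols. We index them by the \emph{columns} $(n,i)$, $1\leq i\leq d_n$. The user decodes $W_\theta$ by applying a fixed matrix $G_\theta$ with $L$ rows to the vector of all answers. The next lemma says which matrices can be used.

\begin{lemma}\label{lem:scheme}
For each cell $P$, let $Y_P$ be a set of columns of servers in $P$. For each $T$-subset $\cT\subset P$, let $Y_{P,\cT}$ be $Y_P$ with the columns of $\cT$ removed, and let $\cK_{P,\cT}$ be the left kernel of $G_\theta|_{Y_{P,\cT}}$. Suppose that the following hold for every $P$.
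\begin{enumerate}
\item[(a)] Each $\cK_{P,\cT}$ is independent of $\theta$, and so is $p\,G_\theta|_{Y_P}$ for each $p\in\cK_{P,\cT}$.
\item[(b)] For every family of vectors $w_\theta\in\F^L$ with $w_\theta=0$ for $\theta\notin\Theta_P$, there is a vector $a$ supported on the columns of $P$ such that $p(w_\theta-G_\theta a)=0$ for all $\theta$, all $\cT$ and all $p\in\cK_{P,\cT}$.
\end{enumerate}
Then there is a scheme that downloads $d_n$ symbols from Server $n$.
\end{lemma}
\begin{proof}
Fix $P$, $\theta'\in\Theta_P$ and $\ell\in[L]$. Let $w_{\theta'}$ be the $\ell$th unit vector, let $w_\theta=0$ for $\theta\neq\theta'$, and take $a$ from (b). For the demand $\theta$, the user draws $z$ uniformly among the vectors supported on $Y_P$ that satisfy $G_\theta z=w_\theta-G_\theta a$.

By (b), a vector $z_\cT$ on the columns $Y_P\setminus Y_{P,\cT}$ extends to a solution exactly when $pG_\theta z_\cT=0$ for all $p\in\cK_{P,\cT}$. So solutions exist, and by (a) the restriction of $z$ to $\cT$ is uniform on a subspace that does not depend on $\theta$. The user sends each server in $P$ its part of $a+z$. This is done independently for all $(P,\theta',\ell)$, so the queries are $T$-private.

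Each server multiplies these parts by the symbols $W_{\theta',P}(\ell)$ and returns the sum. Since $G_\theta(a+z)=w_\theta$, applying $G_\theta$ to the answers gives $\sum_PW_{\theta,P}=W_\theta$.
\end{proof}

We say that a matrix with $L$ rows is MDS if all its $L\times L$ minors are non-zero.

\paragraph{The case $s=\infty$.}
Take a rational $\D\in\Omega_0$, an $L$ for which all $d_n=LD_n$ are integers, and one MDS matrix $G_\theta=G$. None of these depends on $K$. Let $Y_P$ contain all columns of $P$. Every $Y_{P,\cT}$ has at least $L$ columns, so all kernels are zero and Lemma \ref{lem:scheme} applies with $a=0$.

The query to a fixed server with $d_n>0$ consists of $O(K)$ independent uniform vectors in $\F^{d_n}$. It is zero with probability $\pi\geq e^{-O(K)}$, and the answer is then zero. Use the same query on $B$ independent message blocks. The answer of this server then has entropy at most $1+(1-\pi)Bd_n$. Letting $B\to\infty$ gives $1/C_K\leq D^*-e^{-O(K)}$.

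\paragraph{The case $s<\infty$.}
Let $K_\Sigma=\sum_mK_m$. Choose $\epsilon=\Theta(1/K)$ with $\epsilon/\chi_P\leq1/(2^{N+2}TK_\Sigma)$ for all $P$. Lemma \ref{lem:LP} provides a rational point $\D$, feasible for \eqref{eq:LP}, with $|\D|\leq D^*-\Omega(K^{-s})$. As $K\to\infty$ it tends to a fixed rational point $\D^0\in\Omega_0$. It suffices to achieve $\D$ for all large $K$.

Let $\beta$ be the least positive entry of $\D^0$, and let $\eta=\beta/(N2^N)$. Choose $L$ so that all the cut-offs below are integers, and put
\[
d_n=LD_n,\qquad g_P=L\gamma_P(\D),\qquad\delta_P=L(1-b_P(\D))^+.
\]
Then $\delta_P/L\to0$. If $t$ is a server in $P$ with the largest download, then $L\sigma_P(\D)\leq T(d_t-g_P)$, so feasibility gives
\begin{equation}\label{eq:room}
d_t-g_P\geq2^{N+2}K_\Sigma\,\delta_P.
\end{equation}

\emph{The decoding matrices.} Call a set $U$ of servers a \emph{core} if $\D^0$ is positive on $U$ and $D^0(U)=1$. For a core $U$, let $g_U=\max_{n\in U}d_n$, and define the disjoint column sets
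\[
J_U=\{(n,i):n\in U,\ i\leq(D_n^0-\eta)L\},\qquad E_U=\{(n,i):i>(d_n+g_U)/2\}.
\]
Give the cores pairwise disjoint row sets $I_U$ of sizes $L-|J_U|=|U|\eta L$. These use at most $\beta L$ rows in total. Two distinct cores have $|J_U\cap J_{U'}|\leq(1-\beta)L$.

Every $G_\theta$ is zero on the blocks $I_U\times J_U$. On the blocks $I_U\times E_U$ its entries are \emph{private} indeterminates, different for each $\theta$. All other entries are \emph{shared} indeterminates, the same for all $\theta$. By Lemma \ref{lem:mds}, values can be assigned in a large field so that every $G_\theta$ is MDS. We fix the shared entries of such an assignment. The private entries will be chosen again below, subject to the MDS property.

\emph{Condition (a).} Let $Y_P=\{(n,i):n\in P,\ i\leq(d_n+g_P)/2\}$. Fix $\cT$, and put $B=P\setminus\cT$ and $g_B=\max_{n\in B}d_n\geq g_P$. Since $\sum_{n\in P}\min(d_n,g_P)=Tg_P+Lb_P(\D)$, we have
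\begin{equation}\label{eq:size}
|Y_{P,\cT}|\geq L-\delta_P+(g_B-g_P)/2.
\end{equation}
If $|Y_{P,\cT}|\geq L$, then $\cK_{P,\cT}=0$ and there is nothing to check.

Suppose that $|Y_{P,\cT}|<L$. By \eqref{eq:size}, $\dim\cK_{P,\cT}\leq\delta_P$ and $g_B<g_P+2\delta_P$. Each server in $B$ thus has fewer than $\delta_P$ columns outside $Y_P$, and so $D(B)<1+o(1)$. On the other hand $D^0(B)\geq1$, because $\D^0\in\Omega_0$. There are finitely many sets $B$, so $D^0(B)=1$ for large $K$. Hence $U=\{n\in B:D_n^0>0\}$ is a core, and for large $K$,
\begin{equation}\label{eq:core}
J_U\subset Y_{P,\cT},\qquad g_P\leq g_U=g_B<g_P+2\delta_P.
\end{equation}
By Lemma \ref{lem:mds}, the vectors in $\cK_{P,\cT}$ are supported on $I_U$. Since $g_P\leq g_U$, the sets $Y_P$ and $E_U$ are disjoint. So the block $I_U\times Y_P$ has no private entry. This proves (a), and shows that the kernels depend only on the shared entries.

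\emph{Condition (b).} Suppose that $P$ has a non-zero kernel. Choose a basis $p_1,\dots,p_e$ of $\sum_\cT\cK_{P,\cT}$ in which each vector lies in one of the kernels. Then $e\leq2^N\delta_P$. Let
\[
E=\{(t,i):i>(d_t+g_P)/2+\delta_P\}.
\]
By \eqref{eq:room}, $|E|\geq eK_\Sigma$. By \eqref{eq:core}, $E\subset E_U$ for every core $U$ that arises from $P$. The rows $p_hG_\theta|_E$, indexed by all pairs $(h,\theta)$, therefore involve only private entries. As the $p_h$ are linearly independent, these rows can be given arbitrary values. Hence some $eK_\Sigma\times eK_\Sigma$ minor of the matrix they form is a non-zero polynomial in the private entries. When this minor does not vanish, the equations in (b) have a solution $a$ supported on $E$.

These minors and the $L\times L$ minors of the $G_\theta$ are finitely many non-zero polynomials in the private entries. After enlarging the field, we can make all of them non-zero at once. Lemma \ref{lem:scheme} now gives $1/C_K\leq|\D|\leq D^*-\Omega(K^{-s})$.\hfill$\square$

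\section{Proof of Theorem \ref{thm:const}}\label{sec:const}
The converse is \eqref{eq:conv2}. For achievability, choose $1/\epsilon=K+O(1)$ with $\chi_P/\epsilon\geq K_P+2$ for all $P$. Take a minimizer of \eqref{eq:LP} with entries at least $\beta$. The constraints are monotone by Lemma \ref{lem:LP}, so we may round it up to a rational feasible point $\D$ with
\[
|\D|\leq\Lambda(\epsilon)+K^{-s-1}=D^*-cK^{-s}+O(K^{-s-1}).
\]
Define $d_n,g_P,\delta_P$ as in Section \ref{sec:order}. Then $\delta_P=O(L/K)$.

Call $P$ \emph{deficient} if $\delta_P>0$. Its largest server $t$ then satisfies $d_t-g_P\geq(K_P+2)\delta_P$. In this section the \emph{core} of a deficient cell is $U=P\setminus\{t\}$, and $J_U$ is the set of all its $L-\delta_P$ columns. Give the distinct cores disjoint row sets $I_U$ of sizes $L-|J_U|$. These use $O(L/K)$ rows in total. Every server has at least $\beta L$ columns, so for large $K$ no core contains another. Thus $|J_U\cap J_{U'}|\leq(1-\beta)L$ for $U\neq U'$, and Lemma \ref{lem:mds} applies.

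For a deficient cell $P=U\cup\{t\}$, let $E_P=\{(t,i):i>g_P+\delta_P\}$. The blocks $I_U\times E_P$ of different deficient cells are disjoint. On such a block, give each $G_\theta$ with $\theta\in\Theta_P$ its own indeterminates, and let all remaining $G_\theta$ share one further set of indeterminates. The blocks $I_U\times J_U$ are zero, and all other entries are shared indeterminates. Choose values in a large field so that every $G_\theta$ is MDS and, for each deficient $P$, the $K_P+1$ versions of the block $I_U\times E_P$ stack to a matrix of full row rank. This is possible because $|E_P|\geq(K_P+1)\delta_P$.

If $P$ is not deficient, let $Y_P$ contain all its columns. All its kernels are then zero. If $P$ is deficient, let $Y_P$ contain its columns outside $E_P$. For $n\in U$,
\[
|Y_{P,\{n\}}|=(L-\delta_P)-d_n+(g_P+\delta_P)\geq L.
\]
So the only non-zero kernel is $\cK_{P,\{t\}}$, which consists of all vectors supported on $I_U$. The entries in $I_U\times Y_P$ do not depend on $\theta$, which gives (a). The full row rank gives (b), because $w_\theta=0$ for all $\theta\notin\Theta_P$. By Lemma \ref{lem:scheme}, $1/C_K\leq|\D|$.\hfill$\square$

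\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
\subsection{Proof of Converse for Theorem \ref{thm:exact}}
Every cell has $\nu$ servers. For $T=1$, \eqref{eq:rec} gives $\sum_{n\in P}h_j(\{n\})\geq1+\frac1\nu\sum_{n\in P}h_{j-1}(\{n\})$. Hence
\begin{equation}\label{eq:cell}
D(P)\geq1+\nu^{-1}+\dots+\nu^{-(K-1)}.
\end{equation}
We claim that $[N]$ has a partition into parts of size at least $\nu$, each contained in some $\cR_m$. For $X=0$ this is assumed. For $X\geq1$, root every tree of the forest at a message set, and group the servers by their parent. Each part then has at least $\rho-1\geq\nu$ servers.

Every $\nu$-subset of a part is a cell. Averaging \eqref{eq:cell} within each part and summing over the parts shows that $|\D|$ is at least $N/\nu$ times the right side of \eqref{eq:cell}.\hfill$\square$

\subsection{Proof of Achievability for Theorem \ref{thm:exact}}
Let $\alpha_1,\dots,\alpha_N\in\F$ be distinct and non-zero, and let
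\[
\cA=\F[y_1,\dots,y_K]/(y_1^\nu,\dots,y_K^\nu).
\]
Let $\cA_k\subset\cA$ be the span of the monomials of degree at most $\nu-2$ in $y_k$. We regard $W_{m,k}$ as an element $w=(w_0,\dots,w_{\nu-1})$ of $\cA_k^\nu$, so that $L=(\nu-1)\nu^K$. The messages are stored as in \eqref{eq:share}.

For a cell $P$, the Vandermonde system
\[
\sum_{n\in P}\alpha_n^j\lambda_{P,n}(w)=w_j,\qquad0\leq j\leq\nu-1,
\]
defines each $\lambda_{P,n}(w)$, $n\in P$, as an $\F$-linear combination of the $w_j$. Define $\Delta_n$ by $(\Delta_nw)_j=w_{j+1}-\alpha_nw_j$, where $w_\nu=0$. It is invertible because $\alpha_n\neq0$. For $0\leq j\leq\nu-2$,
\begin{equation}\label{eq:null}
\sum_{n\in P}\alpha_n^j\lambda_{P,n}(\Delta_nw)=w_{j+1}-w_{j+1}=0.
\end{equation}

The query to Server $n$ consists of an invertible linear map $\Phi_{n,m,k}$ of $\cA_k^\nu$ for each message $(m,k)$ that it stores. The answer is
\[
A_n=\sum_{(m,k)}\ \sum_{\substack{P\text{ a cell of }m\\ n\in P}}\lambda_{P,n}\big(\Phi_{n,m,k}W_{(m,k),P}\big).
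\]
It lies in $\cA_1+\dots+\cA_K$. This space is spanned by all monomials except $(y_1\cdots y_K)^{\nu-1}$, so the answer has $\nu^K-1$ symbols.

Let the demand be $(\mu,\kappa)$. After deleting the vertex $\mu$ from the forest, each component contains at most one server of $\cR_\mu$. We can therefore choose a map $\pi:[N]\to\cR_\mu$ that fixes every server in $\cR_\mu$ and is constant on each $\cR_m$ with $m\neq\mu$. Put $\xi_n=y_\kappa-\alpha_{\pi(n)}$, which is a unit of $\cA$. For $k\neq\kappa$, multiplication by $\xi_n$ is an automorphism of $\cA_k$. The user draws independent uniform invertible linear maps $\Gamma_{m,k}$ of $\cA_k^\nu$ and sets
\[
\Phi_{n,m,k}=\begin{cases}
\Gamma_{m,k},&(m,k)=(\mu,\kappa),\\
\Delta_n\Gamma_{m,k},&k=\kappa,\ m\neq\mu,\\
\xi_n^{-1}\Delta_n\Gamma_{m,k},&k\neq\kappa.
\end{cases}
\]
Each server receives independent uniform invertible maps, whatever the demand is. So the scheme is private.

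The user computes $R_j=\sum_n\alpha_n^j\xi_nA_n$ for $0\leq j\leq\nu-2$. For a message with $k\neq\kappa$, the factors $\xi_n$ and $\xi_n^{-1}$ cancel, and each cell contributes zero by \eqref{eq:null}. For $k=\kappa$ and $m\neq\mu$, the factor $\xi_n$ is constant on each cell of $m$, and \eqref{eq:null} applies again. For the desired message, a cell $P$ with $w=\Gamma_{\mu,\kappa}W_{(\mu,\kappa),P}$ contributes
\[
\sum_{n\in P}\alpha_n^j(y_\kappa-\alpha_n)\lambda_{P,n}(w)=y_\kappa w_j-w_{j+1}.
\]
This is the same linear map of $w$ for every cell. Summing over the cells gives $R_j=y_\kappa w_j-w_{j+1}$, now with $w=\Gamma_{\mu,\kappa}W_{\mu,\kappa}$.

The map $w\mapsto(R_j)_j$ is injective on $\cA_\kappa^\nu$. Indeed, if all $R_j$ vanish, then $w_{j+1}=y_\kappa w_j$ as ordinary polynomials, since each $w_j$ has degree at most $\nu-2$ in $y_\kappa$. Then $w_{\nu-1}=y_\kappa^{\nu-1}w_0$, which forces $w=0$. Thus the user recovers $W_{\mu,\kappa}$. The rate is at least $(\nu-1)\nu^K/(N(\nu^K-1))$, which matches the converse.\hfill$\square$

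\section{Proof of Theorem \ref{thm:tight}}\label{sec:tight}
Equality holds for $X=0$ by \cite{SJT}, and for $T=1$ by Theorem \ref{thm:exact}. Now let $X\geq1$ and $T\geq2$. Put $c_0=0$ and $c_k=1+(T/\nu)c_{k-1}$. Suppose, for a contradiction, that a sequence of schemes has $|\D|\to Nc_K/\nu$. In this section $o(1)$ refers to this sequence, and all entropies are divided by $L$.

Let $V$ consist of the $\nu+1$ servers with the smallest downloads, and let $Z$ be the storage of the other $X-1$ servers. For each $j\in V$, the pair $(Z,S_j)$ is independent of the messages $W_1,\dots,W_K$. Put $\cC_k=(Q_{[N]},Z,W_{k+1},\dots,W_K)$. Averaging over distinct $i,j\in V$ and over $T$-subsets $\cT\subset V\setminus\{j\}$, define
\[
a_k=\avg H(A_i\mid A_j,\cC_k),\quad u_k=\avg H(A_i\mid S_j,\cC_k),\quad g_k=\tfrac1T\avg H(A_\cT\mid S_j,\cC_k).
\]
Then $g_k\leq u_k\leq a_k$. Since $T\geq2$, none of these depends on the demand. Let $f_{k-1}$ be the average over $j$ of $H(A_V\mid A_j,\cC_{k-1})$ when $W_k$ is demanded.

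\paragraph{Three inequalities.}
Suppose that $W_k$ is demanded. It is a function of $(A_V,\cC_k)$ and is independent of $(S_j,\cC_k)$. Hence
\[
H(A_V\mid O,\cC_k)=1+H(A_V\mid O,\cC_{k-1})\qquad\text{for }O\in\{A_j,S_j\}.
\]
Taking $O=A_j$ and using subadditivity gives
\begin{equation}\label{eq:i1}
\nu a_k\geq1+f_{k-1}.
\end{equation}
Next, $H(A_V\mid A_j,\cC_{k-1})=H(A_V\mid S_j,\cC_{k-1})+I(A_V;S_j\mid A_j,\cC_{k-1})$. Replacing $A_V$ by $A_\cT$ in the first term and by $A_i$ in the second gives
\begin{equation}\label{eq:i2}
f_{k-1}\geq Tg_{k-1}+a_{k-1}-u_{k-1}.
\end{equation}
Finally, by submodularity, the average of $H(A_B\mid S_j,\cC_k)$ over $j$ and the $t$-subsets $B\subset V\setminus\{j\}$ is concave in $t$. It equals $u_k$ at $t=1$ and $Tg_k$ at $t=T$. At $t=\nu$ it is at least $1+Tg_{k-1}$, by the case $O=S_j$. Therefore
\begin{equation}\label{eq:i3}
(\nu-1)Tg_k\geq(\nu-T)u_k+(T-1)(1+Tg_{k-1}).
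\end{equation}
Since $u_k\geq g_k$, this implies $\nu g_k\geq1+Tg_{k-1}$. So $g_k\geq c_k/\nu$ for all $k$.

\paragraph{Consequences of tightness.}
We show by downward induction that $a_k\leq c_k/\nu+o(1)$ for $1\leq k\leq K$. For $k=K$ this follows from the choice of $V$. Suppose that it holds for some $k\geq2$. Then \eqref{eq:i1} gives $f_{k-1}\leq Tc_{k-1}/\nu+o(1)$. By \eqref{eq:i2}, it follows that
\[
g_{k-1}=c_{k-1}/\nu+o(1),\qquad a_{k-1}=u_{k-1}+o(1).
\]
Now apply \eqref{eq:i3} at $k-1$, using $1+Tg_{k-2}\geq c_{k-1}$ and $\nu>T$. It gives $u_{k-1}\leq c_{k-1}/\nu+o(1)$, which completes the induction. Applying \eqref{eq:i1} with $k=2$ and $k=1$, we obtain
\begin{equation}\label{eq:small}
f_1\leq T/\nu+o(1),\qquad a_0\leq f_0=o(1).
\end{equation}

\paragraph{Comparing two demands.}
Fix $j\in V$. By privacy, we can draw $Q^{[1]}_{[N]}$ and $Q^{[2]}_{[N]}$ jointly, independently of the storage, so that $Q_j^{[1]}=Q_j^{[2]}$. Let $A_i$ and $\tilde A_i$ be the two sets of answers from the same storage. Then $A_j=\tilde A_j$. From now on, condition everything on both query tuples and on $Z,W_2,\dots,W_K$. An entropy that involves only one set of answers is not affected by the other query tuple.

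For $i\in V\setminus\{j\}$, both $A_i$ and $\tilde A_i$ are functions of $S_i$, and $S_i$ is independent of $W_1$. So
\[
I(W_1;A_i,\tilde A_i\mid A_j)\leq I(W_1;S_i,A_j)=I(W_1;A_j\mid S_i)\leq H(A_j\mid S_i).
\]
It follows that
\begin{align*}
H(A_i\mid A_j,\tilde A_i)&=H(A_i,\tilde A_i\mid A_j)-H(\tilde A_i\mid\tilde A_j)\\
&\leq H(A_j\mid S_i)+H(A_i\mid A_j,W_1)+H(\tilde A_i\mid\tilde A_j,W_1)-H(\tilde A_i\mid\tilde A_j).
\end{align*}
The average of the right side over $i$ and $j$ is $u_1+2a_0-a_1\leq2a_0$. Since $A_V$ determines $W_1$, and $A_j$ is independent of $W_1$,
\[
1\leq H(A_V\mid A_j)\leq H(\tilde A_V\mid\tilde A_j)+\sum_{i\in V\setminus\{j\}}H(A_i\mid A_j,\tilde A_i).
\]
Averaging over $j$ gives $1\leq f_1+2\nu a_0$. By \eqref{eq:small}, the right side is at most $T/\nu+o(1)$. This contradicts $T<\nu$, so the inequality \eqref{eq:JSJ} is strict.\hfill$\square$

\section{Conclusion}
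The capacity of GXSTPIR approaches its limit either polynomially or exponentially fast, and the spare download in the asymptotic linear program determines which. We have not found the exact capacity for all storage patterns and all $K$. That problem contains PIR on star graphs and complete graphs, where only bounds are known in general \cite{SGT,Kong,Ge}. Also open are the leading constant outside Theorem \ref{thm:const}, and the precise exponential rate for general patterns with $s=\infty$. For full replication with $X\geq1$ and $T\geq2$, Theorem \ref{thm:tight} rules out the natural formula but does not identify the capacity. Finally, for $X>0$ the shares in \eqref{eq:share} are longer than the messages, and we do not know whether the same rates are achievable with shares of length $L$.

\appendix
\section{Lemmas}
\begin{lemma}\label{lem:LP}
For all sufficiently small $\epsilon>0$, the functions $\varphi_P=b_P+\epsilon\sigma_P/\chi_P$ are concave and non-decreasing in $\D$, and the following hold.
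\begin{enumerate}
\item If $s=\infty$, then $\Lambda(\epsilon)=D^*$.
\item If $s<\infty$, then $\Lambda(\epsilon)=D^*-c\,\epsilon^s+O(\epsilon^{s+1})$ for some $c>0$. Moreover, there are rational feasible points $\D(\epsilon)$ of \eqref{eq:LP} with $|\D(\epsilon)|\leq D^*-\Omega(\epsilon^s)$ that tend to a rational point of $\Omega_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq\lambda\leq1/(T+1)$, the function $b_P+\lambda\sigma_P$ applies the non-decreasing weights $\lambda,\dots,\lambda,1-T\lambda,1,\dots,1$ to the entries on $P$ in decreasing order. It is therefore the minimum of the linear forms obtained by permuting these weights. This proves concavity and monotonicity.

\emph{Lower bounds on $\Lambda$.} Let $\D$ be a minimizer of \eqref{eq:LP}, so that $|\D|\leq D^*$. Put $\eta_j=\max_{P\in\cP_j}(1-b_P(\D))^+$. Then $\eta_0=O(\epsilon)$, and scaling $\D$ shows that $|\D|\geq(1-\eta_j)v(\cP_j)$.

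Hoffman's theorem \cite{Hoffman} states that the distance from a point to a fixed non-empty polyhedron is at most a constant times the largest violation of its defining inequalities. Thus $\D$ is within $O(\eta_j)$ of $\Omega_j$. For $P\in\cP_{j+1}$, the function $\sigma_P$ is Lipschitz and vanishes on $\Omega_j$, so $\sigma_P(\D)=O(\eta_j)$. Feasibility now gives
\[
\eta_{j+1}=O(\epsilon\,\eta_j).
\]
If $s<\infty$, then $\eta_{s-1}=O(\epsilon^s)$ and $v(\cP_{s-1})=D^*$, so $\Lambda(\epsilon)\geq D^*-O(\epsilon^s)$. If $s=\infty$, take $j$ with $\cP_{j+1}=\cP_j$. Then $\eta_j=O(\epsilon\eta_j)$ forces $\eta_j=0$ for small $\epsilon$, so $\Lambda(\epsilon)=D^*$.

\emph{Upper bound on $\Lambda$ for $s<\infty$.} Let $j<s$ and $P\in\cP_j\setminus\cP_{j+1}$. The concave function $b_P+\sigma_P/(T+1)$ is at least $1$ on $\Omega_j$ and exceeds $1$ somewhere on it. By averaging, some $\D^j\in\Omega_j$ makes it exceed $1$ for all these $P$ at once. We may take $\D^j$ rational, because $\Omega_j$ is a rational polytope. So there is $a>0$ with $\varphi_P(\D^j)\geq1+a\epsilon$ for all such $j$ and $P$. Let $\D^s$ attain $v(\cP_s)<D^*$, and put
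\[
\D=\sum_{j=0}^s\lambda_j\D^j,\qquad\lambda_j=(a\epsilon/4)^j\ \ (1\leq j\leq s),\qquad\lambda_0=1-\sum_{j=1}^s\lambda_j.
\]
If $P\in\cP_s$, then $\varphi_P(\D^j)\geq1$ for every $j$, so $\varphi_P(\D)\geq1$. If $P\in\cP_j\setminus\cP_{j+1}$ with $j<s$, then $\varphi_P(\D^i)\geq1$ for $i\leq j$ and $\varphi_P(\D^i)\geq0$ for $i>j$. Concavity gives, for small $\epsilon$,
\[
\varphi_P(\D)\geq1+a\epsilon\lambda_j-\sum_{i>j}\lambda_i\geq1.
\]
Thus $\D$ is feasible, $|\D|\leq D^*-\lambda_s(D^*-|\D^s|)$, and $\D\to\D^0$. Rounding $\D$ up by at most $\epsilon^{s+1}$ in each entry gives the rational points $\D(\epsilon)$.

\emph{The expansion.} We have shown that $D^*-\Lambda(\epsilon)=\Theta(\epsilon^s)$. The program \eqref{eq:LP} is a linear program whose coefficients are affine in $\epsilon$. Each of its finitely many bases has a value that is a rational function of $\epsilon$, and is optimal on a set defined by polynomial sign conditions. Hence $\Lambda$ is a rational function on some interval $(0,\epsilon_0)$, and the expansion follows.
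\end{proof}

\begin{lemma}\label{lem:mds}
Consider a matrix with $L$ rows and at least $L$ columns. Let $I_U$ be pairwise disjoint row sets, and let $J_U$ be column sets with
\[
|I_U|+|J_U|=L,\qquad|J_U\cap J_{U'}|+\sum_{U''}|I_{U''}|\leq L\quad(U\neq U').
\]
Suppose that the matrix is zero on the blocks $I_U\times J_U$ and has distinct indeterminates elsewhere. Then every $L\times L$ minor is a non-zero polynomial. For any substitution that makes the matrix MDS, every row vector that annihilates the columns $J_U$ is supported on $I_U$.
\end{lemma}
\begin{proof}
By the Frobenius--K\"onig theorem \cite{Schrijver}, an $L\times L$ minor vanishes identically only if it contains a zero submatrix whose numbers of rows and columns add up to more than $L$. The rows of a zero submatrix lie in the union of the $I_U$. If they meet only one $I_U$, the first hypothesis bounds this sum by $L$. If they meet two, the second hypothesis does.

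In an MDS matrix, the $L-|I_U|$ columns in $J_U$ are independent. They vanish on $I_U$, so they span all vectors that vanish on $I_U$. This gives the last claim.
\end{proof}

\end{document}
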